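\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\def\hat{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp stability and minimax recovery of the contact set for the obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

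\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the contact set $\{u=0\}$ of a solution to the obstacle problem
\begin{align*}
\Delta u=f\,\one_{\{u>0\}},\qquad u\geq0\qquad\text{on }\Oo\subset\R^d,
\end{align*}
from $N$ noisy point values of $u$. The load $f$ is of class $C^\alpha$ and has a positive lower bound. Both $f$ and the boundary values are unknown, and nothing is assumed about the free boundary, which may be singular. Errors are measured by the volume of the symmetric difference in a compact subset of $\Oo$. We first prove that the contact set is a H\"older continuous function of $u\in L^p$ with exponent $(\alpha+1)/(\alpha+2+1/p)$, and that this exponent is optimal. For $p=\infty$ this improves the classical exponent $1/2$. We then show that the minimax rate of estimation is $N^{-(\alpha+1)/(2\alpha+4+d)}$ for all $\alpha>0$ and $d\geq1$. The rate is attained by the zero set of the minimiser of a convex functional. For $d\geq2$ it can be attained without knowledge of $\alpha$ and with no logarithmic loss.
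\end{abstract}

\tableofcontents

\section{Introduction}\label{Sec:Introduction}

In a free boundary problem a partial differential equation (PDE) holds on a region that is itself unknown, and this region is often of more interest than the solution. One wants to know where a membrane touches a support, which part of a porous medium is wet, or in which states a random process should be stopped \cite{KS,Rodrigues}. What can be measured, however, is usually the underlying field $u$. This leads to data of the form
\begin{align}\label{eq:Data}
Y_i=u(X_i)+\sigma W_i,\qquad i=1,\dots,N,
\end{align}
with measurement locations $X_i$ and independent standard normal errors $W_i$. The question is how accurately the unknown region can be located from such data.

When the unknown is a coefficient of a PDE on a fixed domain, the model \eqref{eq:Data} has been studied extensively, both for penalised least squares and for Bayesian methods, see \cite{GN,MNP,NicklBook,NvdGW}. The usual argument has two steps. One bounds the $L^2$-error for $u$, and then transfers the bound to the unknown by a stability estimate. There is also a large literature on the estimation of sets. It typically assumes either that the boundary of the set is smooth and the signal jumps across it \cite{KT,MT}, or that the set is a level set of a function that is smooth across the boundary \cite{RV}. Free boundaries of obstacle type fit neither description well. The solution and its gradient are continuous across them, the second derivatives are not, and the boundary can be very irregular even if all the data of the problem are smooth \cite{SchaefferEx,FS}.

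The deterministic stability theory for the obstacle problem contains three kinds of results. Caffarelli \cite{Caffarelli81} showed that if two solutions differ by at most $\delta$ in supremum norm, then their contact sets differ by $O(\delta^{1/2})$ in measure. The error bounds for discrete free boundaries in \cite{BC,Nochetto,NOS} rest on the same argument. A second group of estimates is linear in the difference of the right-hand sides and boundary values \cite{Rodrigues,Blank,BL}. The right-hand side involves two derivatives of the solution, so for right-hand sides in $C^\alpha$ these estimates lead at best to the bound $\delta^{\alpha/(\alpha+2)}$. Finally, if all free boundary points are regular, the motion of the free boundary under perturbations can be described precisely \cite{SchaefferSt,SS}, with constants that depend on its geometry. We also mention the recent uniqueness results \cite{CLLOZ,dHLLOZ} for inverse problems with contact conditions and exact boundary measurements. As far as we know, neither the optimal stability exponent for general solutions nor the optimal statistical rate for the contact set has been determined.

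Here we settle both questions for the classical obstacle problem
\begin{align}\label{eq:Obstacle}
\Delta u=f\,\one_{\{u>0\}},\qquad u\geq0\qquad\text{on }\Oo.
\end{align}
If a membrane $U$ is stretched over an obstacle $\varphi$, then $u=U-\varphi$ solves \eqref{eq:Obstacle} with $f=-\Delta\varphi$. The same is true if $U$ is the value function for optimally stopping a Brownian motion with reward $\varphi$, and then the contact set $\{u=0\}$ is the stopping region. We call $f$ the load. We assume that it has a positive lower bound and lies in a ball of $C^\alpha$, but not that it is known. Note that $f$ cannot be identified in the interior of the contact set.

We prove that if two solutions are $\delta$-close in $L^p$, then their contact sets differ locally by $O(\delta^{(\alpha+1)/(\alpha+2+1/p)})$ in measure, and that this cannot be improved. For $p=\infty$ the exponent is larger than both $1/2$ and $\alpha/(\alpha+2)$, for every $\alpha>0$. We then show that the minimax rate for the contact set in the model \eqref{eq:Data} is $N^{-(\alpha+1)/(2\alpha+4+d)}$. The lower bound uses only smooth and almost flat free boundaries, so singularities do not slow down the rate. The two-step argument described above does not give this rate, even with the sharp stability estimate, because a global $L^2$-error may be concentrated near the free boundary. We instead construct an estimator which is itself an exact solution of an obstacle problem and whose error can be controlled separately on each cube of a fine grid. The proofs use neither blow-ups nor the classification of free boundary points.

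Section \ref{Sec:SetUp} introduces the notation and the statistical model. Section \ref{Sec:Results} contains the stability theorem, the estimator and the minimax results. All proofs are in Section \ref{Sec:Proofs}.

\section{A statistical inverse problem for a free boundary}\label{Sec:SetUp}

\subsection{Function spaces and grids}

Let $\Oo\subset\R^d$, $d\geq1$, be a bounded open set, and let $K\subset\Oo$ be a compact set with non-empty interior. We write $|A|$ for the Lebesgue measure of $A$, and compare measurable sets by
\begin{align*}
d_K(A,B)=|(A\triangle B)\cap K|.
\end{align*}
Put $\rho=\min\{1,\dist(K,\partial\Oo)\}/8$. We use the neighbourhoods $K_0=K$ and $K_j=\{x:\dist(x,K)<j\rho\}$, $j=1,\dots,8$, all of which lie in $\Oo$. The open ball with centre $x$ and radius $r$ is $B_r(x)$.

For $\alpha>0$ let $m=\lceil\alpha\rceil-1$. The H\"older space $C^\alpha(\Oo)$ consists of the $m$ times differentiable functions with finite norm
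\begin{align*}
\|f\|_{C^\alpha}=\max_{|i|\leq m}\|D^if\|_\infty+\max_{|i|=m}\sup_{x\neq y}\frac{|D^if(x)-D^if(y)|}{|x-y|^{\alpha-m}}.
\end{align*}
The Sobolev spaces $W^{2,q}_{loc}$, $H^1$ and $H^1_0$ are defined as in \cite{GT}. We often use that the gradient of a Sobolev function vanishes almost everywhere on its zero set \cite[Lemma 7.7]{GT}.

Given a mesh size $\ell>0$, a \emph{cube} is a set $Q=x_Q+[0,\ell)^d$ with $x_Q\in\ell\Z^d$. The family of cubes that meet a set $A$ is denoted by $\Qq(A)$. We put
\begin{align*}
\|Q-Q'\|=\ell^{-1}|x_Q-x_{Q'}|_\infty,\qquad Q^{(n)}=\bigcup_{\|Q-Q'\|\leq n}Q'.
\end{align*}
Note that $Q^{(n)}$ is convex and contains $\overline{B_{n\ell}(x)}$ for every $x\in Q$.

\subsection{The obstacle problem and the measurement model}

Let $V\subset\R^d$ be open and $g\in L^\infty(V)$. We say that $v$ is a \emph{solution with load $g$} in $V$ if $v\in W^{2,q}_{loc}(V)$ for all $q<\infty$, $v\geq0$, and $\Delta v=g\one_{\{v>0\}}$ almost everywhere. Such a function has a $C^1$ representative, and we write
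\begin{align*}
\Lambda_v=\{v=0\},\qquad\Omega_v=\{v>0\}.
\end{align*}
For $\alpha>0$ and constants $0<\lambda<M$ our parameter space is
\begin{align*}
\U_\alpha=\big\{u:\ u\leq M,\ u\text{ is a solution in $\Oo$ with a load $f$ such that }f\geq\lambda,\ \|f\|_{C^\alpha}\leq M\big\}.
\end{align*}
When we speak of the load of $u\in\U_\alpha$ we mean any one such $f$. No boundary condition is imposed. We assume that $M\geq\lambda\max\{3,(\diam\Oo)^2\}$, which is needed only for the lower bounds.

We observe $(Y_i,X_i)_{i=1}^N$ from \eqref{eq:Data}, where $u\in\U_\alpha$ and $\sigma>0$ is fixed. The $X_i$ are uniformly distributed on $\Oo$, and all the $X_i$ and $W_i$ are independent. The law of the data is denoted by $P_u^N$ and the corresponding expectation by $\E_u^N$.

We fix $0<\alpha_0\leq\alpha_1<\infty$ and always take $\alpha\in[\alpha_0,\alpha_1]$. Unless stated otherwise, positive constants $c,C$ depend only on $\Oo,K,\lambda,M,\sigma,\alpha_0,\alpha_1$, and so do the thresholds in phrases such as `for large $N$'. The values of $c,C$ may change from line to line.

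Solutions are of class $C^{1,1}$ in the interior, and in general no better. We use this in the following form, recalled in Lemma \ref{Lem:Standard}. There is a constant $L$ such that, for all $u\in\U_\alpha$,
\begin{align}\label{eq:Lipschitz}
\text{$\nabla u$ and $\sqrt u$ are $L$-Lipschitz on $K_4$.}
\end{align}
We fix an integer $\kappa$ and a largest mesh size $\ell_0$ by
\begin{align}\label{eq:kappa}
\kappa\sqrt{\lambda/(2d)}\geq L\sqrt d+\sqrt{dL^2+3},\qquad \ell_0=\frac{\rho}{(\kappa+5)\sqrt d}.
\end{align}
From now on $\ell\leq\ell_0$. In particular $Q^{(\kappa+3)}\subset K_{j+1}$ whenever $Q\in\Qq(K_j)$.

\section{Stability and minimax results}\label{Sec:Results}

We begin with the deterministic question of how well an approximate knowledge of $u$ determines $\Lambda_u$. We then construct the estimator and show that its rate is optimal.

\subsection{Sharp stability of the contact set}

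\begin{theorem}\label{Thm:Stability}
Let $1\leq p\leq\infty$ and
\begin{align*}
\vartheta=\frac{\alpha+1}{\alpha+2+1/p}.
\end{align*}
There are constants $c,C>0$, which may also depend on $p$, such that for all $u,v\in\U_\alpha$
\begin{align}\label{eq:Stability}
d_K(\Lambda_u,\Lambda_v)\leq C\|u-v\|_{L^p(\Oo)}^{\vartheta}.
\end{align}
Conversely, for every sufficiently small $\delta>0$ there are $u,v\in\U_\alpha$ with $\|u-v\|_{L^p(\Oo)}\leq\delta$ and $d_K(\Lambda_u,\Lambda_v)\geq c\delta^\vartheta$.
\end{theorem}

For $p=\infty$ the exponent tends to Caffarelli's exponent $1/2$ as $\alpha\to0$, and to $1$ as $\alpha\to\infty$. The theorem also applies to perturbations of the obstacle. If $u,v\in\U_\alpha$ come from two membranes with the same boundary values and obstacles $\varphi_1,\varphi_2$, the comparison principle gives $\|u-v\|_\infty\leq2\|\varphi_1-\varphi_2\|_\infty$. Hence $d_K(\Lambda_u,\Lambda_v)\leq C\|\varphi_1-\varphi_2\|_\infty^{(\alpha+1)/(\alpha+2)}$.

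One cannot replace $d_K$ by the Hausdorff distance. If the origin is an interior point of $K$, then $\lambda x_d^2/2+t$ belongs to $\U_\alpha$ for all small $t\geq0$. Its contact set is a piece of a hyperplane for $t=0$ and is empty for $t>0$.

The case $p=2$ turns a prediction bound for any estimator or posterior distribution concentrated on $\U_\alpha$ into a rate for the contact set. Inserting the usual regression rate $N^{-(\alpha+2)/(2\alpha+4+d)}$ for functions of smoothness $\alpha+2$ gives
\begin{align*}
N^{-\frac{\alpha+1}{2\alpha+4+d}\cdot\frac{\alpha+2}{\alpha+5/2}}.
\end{align*}
We show next that a suitable estimator removes the second factor in the exponent.

\subsection{A convex estimator and the minimax rate}\label{SubSec:Estimator}

Fix a non-zero function $b\in C_c^\infty((0,1)^d)$ with $b\geq0$. Let $\p_1,\dots,\p_J$ be a basis of the polynomials of degree at most $\lceil\alpha_1\rceil$ that is orthonormal in $L^2(b\,dx)$. Put $\phi_0=\one_{[0,1)^d}$ and $\phi_j=\Delta(b\p_j)$ for $1\leq j\leq J$. For $Q\in\Qq(K_3)$ and $0\leq j\leq J$ define
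\begin{align}\label{eq:Coefficients}
a_{j,Q}(u)=\frac{1}{\ell^{2+d}}\int_Qu(x)\phi_j\Big(\frac{x-x_Q}{\ell}\Big)dx,\qquad
\hat a_{j,Q}=\frac{|\Oo|}{N\ell^{2+d}}\sum_{i=1}^NY_i\,\phi_j\Big(\frac{X_i-x_Q}{\ell}\Big).
\end{align}
Then $\hat a_{j,Q}$ is an unbiased estimator of $a_{j,Q}(u)$, and $\ell^2a_{0,Q}(u)$ is the mean of $u$ over $Q$.

Let $D$ be the interior of the union of the cubes in $\Qq(K_2)$, so that $K_2\subset D\subset K_3$. Let $\Pi$ be the orthogonal projection in $L^2(D)$ that replaces a function by its mean on each cube. Let $\bar Y$ be the function on $D$ that equals $\ell^2\hat a_{0,Q}$ on $Q$. The estimator is built in two steps.

\emph{Step 1.} The load is visible only where $u>0$. We therefore estimate it on a nearby cube where the signal is largest, and extrapolate. For $Q\in\Qq(K_2)$ let $Q^*$ maximise $\hat a_{0,Q'}$ among the cubes with $\|Q-Q'\|\leq\kappa$, with ties broken in a fixed order. Set
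\begin{align}\label{eq:fhat}
\hat f(x)=\max\Big\{\lambda,\ \sum_{j=1}^J\hat a_{j,Q^*}\,\p_j\Big(\frac{x-x_{Q^*}}{\ell}\Big)\Big\},\qquad x\in Q.
\end{align}

\emph{Step 2.} Let $\hat u_\ell$ minimise
\begin{align}\label{eq:Functional}
\mathcal J(v)=\ell^{-2}\|\Pi v-\bar Y\|_{L^2(D)}^2+\int_D\big(|\nabla v|^2+2\hat fv\big)
\end{align}
over all $v\in H_0^1(D)$ with $v\geq0$, and put
\begin{align*}
\hat\Lambda_\ell=\{x\in D:\hat u_\ell(x)=0\}.
\end{align*}

The functional $\mathcal J$ is continuous and strongly convex, so the minimiser exists, is unique and depends continuously on $(\hat f,\bar Y)$. It is a penalised least squares estimator in which the penalty is the energy of the obstacle problem. The linear term acts as an $L^1$-penalty and produces exact zeros, so no thresholding is needed. Put
\begin{align*}
\ell_N(\alpha)=N^{-\frac1{2\alpha+4+d}}.
\end{align*}

\begin{theorem}\label{Thm:Upper}
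Let $\ell=\ell_N(\alpha)$. Then, for all large $N$,
\begin{align*}
\sup_{u\in\U_\alpha}\E_u^N\,d_K(\hat\Lambda_\ell,\Lambda_u)\leq CN^{-\frac{\alpha+1}{2\alpha+4+d}}.
\end{align*}
Moreover, $N^{\frac{\alpha+2}{2\alpha+4+d}}|\hat u_\ell(x)-u(x)|$ is bounded in $P_u^N$-probability, uniformly in $x\in K$ and $u\in\U_\alpha$.
\end{theorem}

The second statement says that $u$ is recovered at the pointwise rate for $C^{\alpha+2}$ functions even on the free boundary, where in general it is not $C^2$. The next theorem shows that no procedure improves on the first statement.

\begin{theorem}\label{Thm:Lower}
For all large $N$,
\begin{align*}
\inf_{\hat\Lambda}\sup_{u\in\U_\alpha}\E_u^N\,d_K(\hat\Lambda,\Lambda_u)\geq cN^{-\frac{\alpha+1}{2\alpha+4+d}},
\end{align*}
where the infimum runs over all measurable set estimators based on $(Y_i,X_i)_{i=1}^N$.
\end{theorem}

The estimator depends on $\alpha$ only through the mesh size, which can be selected by Lepski's method \cite{Lepski}. Let
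\begin{align*}
\mathcal L_N=\{2^i\ell_N(\alpha_0):i=0,1,\dots\}\cap(0,\ell_N(\alpha_1)],\qquad s_N(\ell)=(N\ell^{d+2})^{-1/2}.
\end{align*}
Given a constant $C_*$, let $\hat\ell$ be the largest $\ell\in\mathcal L_N$ such that
\begin{align}\label{eq:Lepski}
d_K(\hat\Lambda_\ell,\hat\Lambda_{\ell'})\leq2C_*s_N(\ell')\quad\text{for all $\ell'\in\mathcal L_N$ with $\ell'\leq\ell$}.
\end{align}

\begin{theorem}\label{Thm:Adaptive}
Let $d\geq2$ and fix a sufficiently large $C_*$. Then, for all large $N$ and every $\alpha\in[\alpha_0,\alpha_1]$,
\begin{align*}
\sup_{u\in\U_\alpha}\E_u^N\,d_K(\hat\Lambda_{\hat\ell},\Lambda_u)\leq CN^{-\frac{\alpha+1}{2\alpha+4+d}}.
\end{align*}
\end{theorem}

The tuning constants $\kappa$ and $C_*$ still require knowledge of $\lambda$, $M$ and a bound for $\sigma$. Our results are interior ones, and we make no claim about the contact set near $\partial\Oo$.

\section{Proofs}\label{Sec:Proofs}

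\subsection{Proofs of the main results}

Theorem \ref{Thm:Stability} follows from three deterministic propositions, and Theorems \ref{Thm:Upper} and \ref{Thm:Adaptive} need a fourth. All four are proved in Section \ref{SubSec:PropProofs}.

The first one counts the cubes on which a small perturbation can change the contact set. These include the cubes where $u$ comes close to zero without vanishing. Define
\begin{align*}
\Ss_\ell(u)=\big\{Q\in\Qq(K):\ Q^{(1)}\cap\{0<u\leq\ell^2\}\neq\emptyset\big\}.
\end{align*}

\begin{proposition}\label{Prop:Layer}
For all $u\in\U_\alpha$ and $\ell\leq\ell_0$ we have $\#\Ss_\ell(u)\leq C\ell^{1-d}$.
\end{proposition}

The second one compares two contact sets on a single cube. It matters that the second load need not be continuous, and that the loads are compared only on $\Omega_u$.

\begin{proposition}\label{Prop:Local}
Let $u\in\U_\alpha$ have load $f$, let $Q\in\Qq(K)$, and let $v$ be a solution with load $g\geq\lambda/2$ in the interior of $Q^{(3)}$. Put
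\begin{align*}
E_Q=\ell^{-2-d}\int_{Q^{(3)}}|v-u|+\|(g-f)\one_{\Omega_u}\|_{L^\infty(Q^{(3)})}.
\end{align*}
Then
\begin{align*}
|(\Lambda_u\triangle\Lambda_v)\cap Q|\leq C\ell^dE_Q,\qquad\|v-u\|_{L^\infty(Q^{(1)})}\leq C\ell^2E_Q.
\end{align*}
Moreover, there is $c_0>0$ such that $\Lambda_u\cap Q=\Lambda_v\cap Q$ whenever $E_Q\leq c_0$ and $Q\notin\Ss_\ell(u)$.
\end{proposition}

The third one recovers the load on all of $\Omega_u$, up to the free boundary. For Schr\"odinger and heat equations with positive solutions, a coefficient is read off from the equation and the loss of two derivatives is balanced against its smoothness in \cite{NvdGW,Kekkonen}. We need a local form of this argument which does not require $u$ to be positive on the cube in question. Define the polynomial
\begin{align*}
T_Qu(x)=\sum_{j=1}^Ja_{j,Q}(u)\,\p_j\Big(\frac{x-x_Q}{\ell}\Big).
\end{align*}
We will use the obvious bound
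\begin{align}\label{eq:PolyBound}
\sup_{x\in Q}\Big|\p_j\Big(\frac{x-x_{Q'}}{\ell}\Big)\Big|\leq C\qquad\text{if }\|Q-Q'\|\leq\kappa.
\end{align}

\begin{proposition}\label{Prop:Load}
Let $u\in\U_\alpha$ have load $f$, and let $Q\in\Qq(K_2)$.
\begin{enumerate}
\item[(i)] If $Q$ meets $\Omega_u$, there is a cube $Q'$ with $\|Q-Q'\|\leq\kappa$ and $a_{0,Q'}(u)\geq dL^2+3$.
\item[(ii)] If $\|Q-Q'\|\leq\kappa$ and $a_{0,Q'}(u)>dL^2$, then $Q'\subset\Omega_u$ and $\|f-T_{Q'}u\|_{L^\infty(Q)}\leq C\ell^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm:Stability}]
1. We first prove \eqref{eq:Stability}. Let $f,g$ be the loads of $u,v$, and define $\ell$ by
\begin{align*}
\|u-v\|_{L^p(\Oo)}=\ell^{\alpha+2+1/p}.
\end{align*}
We have to show that $d_K(\Lambda_u,\Lambda_v)\leq C\ell^{\alpha+1}$. This is trivial if $\ell=0$, and since $d_K\leq|K|$ we may assume that $\ell$ is small. For $Q\in\Qq(K)$ put
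\begin{align*}
\tau_Q=\ell^{-2-d}\int_{Q^{(\kappa+3)}}|u-v|.
\end{align*}
Suppose that $\tau_Q\leq1$, and let $Q_1\subset Q^{(3)}$ be a cube that meets $\Omega_u$. Proposition \ref{Prop:Load}(i) gives a cube $Q'$ with $\|Q_1-Q'\|\leq\kappa$ and $a_{0,Q'}(u)\geq dL^2+3$. Then $a_{0,Q'}(v)\geq dL^2+2$, so part (ii) applies to both $u$ and $v$. Since $|a_{j,Q'}(u-v)|\leq C\tau_Q$, we get from \eqref{eq:PolyBound} that
\begin{align*}
\|f-g\|_{L^\infty(Q_1)}\leq C\ell^\alpha+\|T_{Q'}(u-v)\|_{L^\infty(Q_1)}\leq C(\ell^\alpha+\tau_Q).
\end{align*}
Thus $E_Q\leq C(\ell^\alpha+\tau_Q)$. In particular there is $c_1\in(0,1]$ such that $E_Q\leq c_0$ if $\tau_Q\leq c_1$ and $\ell$ is small. We apply Proposition \ref{Prop:Local} on these cubes and the trivial bound $\ell^d$ on the others. This gives
\begin{align}\label{eq:Sum}
d_K(\Lambda_u,\Lambda_v)\leq C\ell^d\sum_{Q\in\Ss_\ell(u)}(\ell^\alpha+\tau_Q)+\ell^d\,\#\{Q\in\Qq(K):\tau_Q>c_1\}.
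\end{align}
By Proposition \ref{Prop:Layer}, the terms $\ell^\alpha$ contribute at most $C\ell^{\alpha+1}$. If $p=\infty$, then $\tau_Q\leq C\ell^\alpha\leq c_1$ for all $Q$ and we are done. If $p<\infty$, Jensen's inequality and the bounded overlap of the sets $Q^{(\kappa+3)}$ give
\begin{align*}
\ell^d\sum_{Q\in\Qq(K)}\tau_Q^p\leq C\ell^{-2p}\|u-v\|_{L^p(\Oo)}^p=C\ell^{\alpha p+1}.
\end{align*}
Hence the last term in \eqref{eq:Sum} is at most $C\ell^{\alpha p+1}\leq C\ell^{\alpha+1}$. By H\"older's inequality,
\begin{align*}
\ell^d\sum_{Q\in\Ss_\ell(u)}\tau_Q\leq\big(\ell^d\,\#\Ss_\ell(u)\big)^{1-1/p}\big(C\ell^{\alpha p+1}\big)^{1/p}\leq C\ell^{\alpha+1}.
\end{align*}
This proves \eqref{eq:Stability}.

2. For the converse we construct a family of explicit solutions. Assume without loss of generality that the origin is an interior point of $K$. For small $\ell$ choose distinct points $z_1,\dots,z_n\in\ell\Z^{d-1}\times\{0\}$, with $c\ell^{1-d}\leq n\leq C\ell^{1-d}$, such that the disjoint sets $U_i=z_i+(-\ell/2,\ell/2)^d$ lie in $K$. Fix $\chi\in C_c^\infty((-1/2,1/2)^d)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1/4,1/4]^d$. For $\beta\in\{0,1\}^n$ and a constant $\nu\in(0,1/4]$ let
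\begin{align}\label{eq:Family}
h_\beta(x)=x_d-\nu\ell^{\alpha+1}\sum_{i=1}^n\beta_i\chi\Big(\frac{x-z_i}{\ell}\Big),\qquad u_\beta=\lambda(h_\beta)_+^2,\qquad f_\beta=\lambda\Delta(h_\beta^2).
\end{align}
The function $u_\beta$ is of class $C^{1,1}$ and is a solution with load $f_\beta$. On a set $U_i$ with $\beta_i=1$, writing $y=(x-z_i)/\ell$, we have $h_\beta=\ell(y_d-\nu\ell^\alpha\chi(y))$ and therefore
\begin{align*}
f_\beta(x)=2\lambda+\lambda\nu\ell^\alpha\,\Delta_y\big(\nu\ell^\alpha\chi(y)^2-2y_d\chi(y)\big).
\end{align*}
Elsewhere $f_\beta=2\lambda$. So $f_\beta-2\lambda$ is smooth on $\R^d$, and its derivatives of order $k\leq\lceil\alpha\rceil$ are bounded by $C\nu\ell^{\alpha-k}$. Treating $|x-x'|\leq\ell$ and $|x-x'|>\ell$ separately in the H\"older quotient gives $\|f_\beta-2\lambda\|_{C^\alpha}\leq C\nu$. This is at most $\lambda$ for small $\nu$. Since also $u_\beta\leq\lambda x_d^2\leq M$, we have $u_\beta\in\U_\alpha$.

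We record two properties of this family. First,
\begin{align}\label{eq:FamilyClose}
|u_\beta-u_{\beta'}|\leq\lambda\nu\ell^{\alpha+2}\sum_{i=1}^n|\beta_i-\beta_i'|\one_{U_i}.
\end{align}
Second, the box $G_i=z_i+[-\ell/4,\ell/4]^{d-1}\times(0,\nu\ell^{\alpha+1})\subset U_i$ satisfies
\begin{align}\label{eq:FamilyFar}
|G_i|=2^{1-d}\nu\ell^{\alpha+d},\qquad G_i\subset\Lambda_{u_\beta}\text{ if }\beta_i=1,\qquad G_i\subset\Omega_{u_\beta}\text{ if }\beta_i=0.
\end{align}
For $\beta=(0,\dots,0)$ and $\beta'=(1,\dots,1)$ we obtain $\|u_\beta-u_{\beta'}\|_{L^p}\leq C\ell^{\alpha+2+1/p}$ and $d_K(\Lambda_{u_\beta},\Lambda_{u_{\beta'}})\geq c\ell^{\alpha+1}$. It remains to choose $\ell$ so that $C\ell^{\alpha+2+1/p}=\delta$.
\end{proof}

The last proposition shows that $\hat u_\ell$ is an exact solution of an obstacle problem, and that the influence of an error in $\bar Y$ or $\hat f$ decays exponentially on the length scale $\ell$. Put $\theta=1/(2\sqrt d)$.

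\begin{proposition}\label{Prop:Weighted}
The function $\hat u_\ell$ is a solution in $D$ with load
\begin{align*}
\hat g=\hat f+\ell^{-2}(\Pi\hat u_\ell-\bar Y).
\end{align*}
Let $u\in\U_\alpha$ have load $f$, let $x_0\in K$, and put
\begin{align*}
\xi=\ell^{-2}(\bar Y-\Pi u)-(\hat f-f)\one_{\Omega_u},\qquad\omega(x)=e^{-\theta|x-x_0|/\ell}.
\end{align*}
Then, for every realisation of the data,
\begin{align*}
\int_D\omega\,(\hat u_\ell-u)^2\leq16\ell^4\int_D\omega\,\xi^2+Ce^{-\theta\rho/\ell}\big(1+\|\bar Y\|_{L^2(D)}^2\big).
\end{align*}
\end{proposition}

We also use Rosenthal's inequality \cite{Rosenthal}: for independent centred random variables $\zeta_i$ and $q\geq2$,
\begin{align}\label{eq:Rosenthal}
\E\Big|\sum_i\zeta_i\Big|^q\leq C_q\Big(\Big(\sum_i\E\zeta_i^2\Big)^{q/2}+\sum_i\E|\zeta_i|^q\Big).
\end{align}

\begin{proof}[Proof of Theorem \ref{Thm:Upper}]
With Theorem \ref{Thm:Adaptive} in mind we allow any mesh size in the range
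\begin{align}\label{eq:Range}
\ell_N(\alpha_0)\leq\ell\leq\ell_N(\alpha),
\end{align}
and put $\eps=\ell^{-2}(N\ell^d)^{-1/2}$. Then $\ell^\alpha\leq\eps\leq\ell^{\alpha_0}$ and $N\ell^d\geq1$. Both $\ell$ and $\eps$ are bounded by a fixed negative power of $N$.

1. \emph{The noise.} For $Q\in\Qq(K_3)$ let
\begin{align*}
Z_Q=\eps^{-1}\sum_{j=0}^J|\hat a_{j,Q}-a_{j,Q}(u)|.
\end{align*}
Since $u$ and $\phi_j$ are bounded, we have
\begin{align}\label{eq:Summands}
\E_u^N\big|Y_i\phi_j((X_i-x_Q)/\ell)\big|^q\leq C_q\ell^d.
\end{align}
Thus \eqref{eq:Rosenthal} gives $\E_u^NZ_Q^q\leq C_q$ for every $q\geq2$. Let $\A$ be the event that $Z_Q\leq\eps^{-1/2}$ for all $Q\in\Qq(K_3)$. By a union bound and Markov's inequality with $q$ large,
\begin{align}\label{eq:GoodEvent}
P_u^N(\A^c)\leq C_q\ell^{-d}\eps^{q/2}\leq C/N.
\end{align}
For $Q\in\Qq(K)$ define
\begin{align*}
R_Q=\Big(\sum_{Q'\in\Qq(K_3)}e^{-\theta\|Q-Q'\|}(1+Z_{Q'})^2\Big)^{1/2}.
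\end{align*}
Then $\E_u^NR_Q^2\leq C$, and $R_Q\leq C\eps^{-1/2}$ on $\A$. Also $1+Z_{Q'}\leq CR_Q$ whenever $\|Q-Q'\|\leq\kappa+3$. In Steps 2--4 we work on $\A$.

2. \emph{The load.} Let $Q\in\Qq(K_2)$ meet $\Omega_u$. All the errors $|\hat a_{0,Q'}-a_{0,Q'}(u)|$ are at most $\eps^{1/2}\leq1$. By Proposition \ref{Prop:Load}(i) and the definition of $Q^*$, it follows that $a_{0,Q^*}(u)\geq dL^2+1$. Taking the maximum with $\lambda$ in \eqref{eq:fhat} does not increase the distance to $f$. So Proposition \ref{Prop:Load}(ii) and \eqref{eq:PolyBound} give
\begin{align}\label{eq:LoadError}
\|(\hat f-f)\one_{\Omega_u}\|_{L^\infty(Q)}\leq C(\ell^\alpha+\eps Z_{Q^*})\leq C\eps(1+Z_{Q^*}).
\end{align}
This bound is trivial if $Q$ does not meet $\Omega_u$. Hence, for every $Q\in\Qq(K_2)$,
\begin{align}\label{eq:xiBound}
\|\xi\|_{L^\infty(Q)}\leq C\eps\max_{\|Q-Q'\|\leq\kappa}(1+Z_{Q'}).
\end{align}

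3. \emph{The solution.} Let $Q\in\Qq(K)$ and apply Proposition \ref{Prop:Weighted} with $x_0\in Q\cap K$. The weight satisfies $\omega\geq c$ on $Q^{(3)}$, and $\omega\leq Ce^{-\theta\|Q-Q'\|}$ on each cube $Q'$. By \eqref{eq:xiBound} we get $\int_D\omega\xi^2\leq C\ell^d\eps^2R_Q^2$. Furthermore $|\bar Y|\leq M+1$, and $e^{-\theta\rho/\ell}\leq C\ell^{4+d+2\alpha_1}\leq C\ell^{4+d}\eps^2$. Since $R_Q\geq1$, we conclude that $\int_{Q^{(3)}}(\hat u_\ell-u)^2\leq C\ell^{4+d}\eps^2R_Q^2$. By the Cauchy--Schwarz inequality,
\begin{align}\label{eq:SolutionError}
\ell^{-2-d}\int_{Q^{(3)}}|\hat u_\ell-u|\leq C\eps R_Q.
\end{align}
In particular, on $Q^{(3)}$,
\begin{align}\label{eq:gError}
|\hat g-\hat f|\leq\ell^{-2}|\Pi(\hat u_\ell-u)|+\ell^{-2}|\bar Y-\Pi u|\leq C\eps R_Q\leq C\eps^{1/2}.
\end{align}

4. \emph{The contact set.} For large $N$, \eqref{eq:gError} and $\hat f\geq\lambda$ imply that $\hat g\geq\lambda/2$ on $Q^{(3)}$. So Proposition \ref{Prop:Local} applies with $v=\hat u_\ell$ and $g=\hat g$. By \eqref{eq:LoadError}, \eqref{eq:SolutionError} and \eqref{eq:gError},
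\begin{align*}
E_Q\leq C\eps R_Q\leq C\eps^{1/2}\leq c_0\qquad\text{for all }Q\in\Qq(K).
\end{align*}
Therefore only the cubes in $\Ss_\ell(u)$ contribute to the error, and on $\A$ we have
\begin{align}\label{eq:MainBound}
d_K(\hat\Lambda_\ell,\Lambda_u)\leq C\ell^d\eps\sum_{Q\in\Ss_\ell(u)}R_Q,\qquad
\|\hat u_\ell-u\|_{L^\infty(Q)}\leq C\ell^2\eps R_Q\quad(Q\in\Qq(K)).
\end{align}

The family $\Ss_\ell(u)$ is not random. Proposition \ref{Prop:Layer} and \eqref{eq:GoodEvent} thus give
\begin{align*}
\E_u^N\,d_K(\hat\Lambda_\ell,\Lambda_u)\leq C\ell\eps+C|K|/N.
\end{align*}
For $\ell=\ell_N(\alpha)$ we have $\eps=\ell^\alpha$, which proves the first statement. The second follows from \eqref{eq:MainBound}, \eqref{eq:GoodEvent} and $\E_u^NR_Q^2\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lower}]
We apply Assouad's argument, see \cite[Chapter 2]{Tsybakov}, to the family \eqref{eq:Family} with $\ell=\ell_N(\alpha)$. Let $\beta,\beta'$ differ only in the $i$th coordinate. By \eqref{eq:FamilyClose} the Kullback--Leibler divergence satisfies
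\begin{align*}
KL(P_{u_\beta}^N,P_{u_{\beta'}}^N)=\frac{N}{2\sigma^2|\Oo|}\|u_\beta-u_{\beta'}\|_{L^2(\Oo)}^2\leq\frac{\lambda^2\nu^2}{2\sigma^2|\Oo|}N\ell^{2\alpha+4+d}\leq\frac12
\end{align*}
if $\nu$ is a small enough constant. By Pinsker's inequality the total variation distance between the two laws is at most $1/2$.

For any estimator $\hat\Lambda$ put $e_i(\beta)=|(\hat\Lambda\triangle\Lambda_{u_\beta})\cap G_i|$. By \eqref{eq:FamilyFar} we have $e_i(\beta)+e_i(\beta')=|G_i|$ for every realisation of the data. Integrating this identity against the minimum of the two laws gives
\begin{align*}
\E_{u_\beta}^Ne_i(\beta)+\E_{u_{\beta'}}^Ne_i(\beta')\geq|G_i|/2.
\end{align*}
The boxes $G_i$ are disjoint subsets of $K$. Averaging over $\beta$ and summing over $i$, we get
\begin{align*}
\max_\beta\E_{u_\beta}^N\,d_K(\hat\Lambda,\Lambda_{u_\beta})\geq2^{-n}\sum_\beta\sum_{i=1}^n\E_{u_\beta}^Ne_i(\beta)\geq\frac14\sum_{i=1}^n|G_i|\geq c\ell^{\alpha+1},
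\end{align*}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Adaptive}]
1. We show that if $C_*$ is large enough, then for all $u\in\U_\alpha$ and all $\ell$ in the range \eqref{eq:Range},
\begin{align}\label{eq:Deviation}
P_u^N\big(d_K(\hat\Lambda_\ell,\Lambda_u)>C_*s_N(\ell)\big)\leq C/N.
\end{align}
Write
\begin{align*}
\Sigma=\sum_{Q\in\Ss_\ell(u)}R_Q^2=\sum_{Q'\in\Qq(K_3)}w_{Q'}(1+Z_{Q'})^2,\qquad w_{Q'}=\sum_{Q\in\Ss_\ell(u)}e^{-\theta\|Q-Q'\|}.
\end{align*}
The weights are deterministic, with $w_{Q'}\leq C$ and $\sum_{Q'}w_{Q'}\leq C\ell^{1-d}$. Note that $s_N(\ell)=\ell\eps$. By \eqref{eq:MainBound}, the Cauchy--Schwarz inequality and Proposition \ref{Prop:Layer}, on $\A$ we have
\begin{align*}
d_K(\hat\Lambda_\ell,\Lambda_u)\leq Cs_N(\ell)(\ell^{d-1}\Sigma)^{1/2}.
\end{align*}
So it suffices to find $C_1$ such that $P_u^N(\Sigma>C_1\ell^{1-d})\leq C/N$.

Consider the model in which the sums in \eqref{eq:Coefficients} run up to an independent Poisson variable $N'$ with mean $N$, with the normalisation unchanged. The estimators $\hat a_{j,Q}$ are still unbiased, and the variables $Z_Q$ are now independent because the cubes are disjoint. The $k$th cumulant of a compound Poisson sum is $N$ times the $k$th moment of a summand, so by \eqref{eq:Summands} it is $O(N\ell^d)$. Since $N\ell^d\geq1$, the centred moments of even order $q$ are $O((N\ell^d)^{q/2})$. Hence again $\E Z_Q^q\leq C_q$. It follows that $\E\Sigma\leq C\ell^{1-d}$ and, by \eqref{eq:Rosenthal}, that $\E|\Sigma-\E\Sigma|^q\leq C_q\ell^{(1-d)q/2}$. For a suitable $C_1$, the event $\{\Sigma>C_1\ell^{1-d}\}$ therefore has probability at most $C_q\ell^{(d-1)q/2}$.

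The original model is obtained by conditioning on $\{N'=N\}$, an event of probability at least $1/(e\sqrt N)$. Thus
\begin{align*}
P_u^N(\Sigma>C_1\ell^{1-d})\leq C_q\sqrt N\,\ell^{(d-1)q/2}.
\end{align*}
As $d\geq2$ and $\ell\leq\ell_N(\alpha_1)$, this is at most $C/N$ for a large fixed $q$. This proves \eqref{eq:Deviation}.

2. Let $\ell^*$ be the largest element of $\mathcal L_N$ not exceeding $\ell_N(\alpha)$, so that $\ell^*>\ell_N(\alpha)/2$. By \eqref{eq:Deviation}, with probability at least $1-C(\log N)/N$ we have $d_K(\hat\Lambda_\ell,\Lambda_u)\leq C_*s_N(\ell)$ for all $\ell\in\mathcal L_N$ with $\ell\leq\ell^*$. Since $s_N$ is decreasing, $\ell^*$ then satisfies \eqref{eq:Lepski}. So $\hat\ell\geq\ell^*$ and
\begin{align*}
d_K(\hat\Lambda_{\hat\ell},\Lambda_u)\leq d_K(\hat\Lambda_{\hat\ell},\hat\Lambda_{\ell^*})+d_K(\hat\Lambda_{\ell^*},\Lambda_u)\leq3C_*s_N(\ell^*)\leq CN^{-\frac{\alpha+1}{2\alpha+4+d}}.
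\end{align*}
The complementary event adds at most $C|K|(\log N)/N$ to the risk, which is of smaller order.
\end{proof}

\subsection{Proofs of the Propositions}\label{SubSec:PropProofs}

We first recall two classical facts, optimal regularity and non-degeneracy, see \cite{Caffarelli98,PSU}. The short proofs are included to show that the constants are uniform over $\U_\alpha$. Put $\gamma=\min\{\alpha_0,1/2\}$. The load of any $u\in\U_\alpha$ satisfies $|f(x)-f(y)|\leq C|x-y|^\gamma$ on $K_7$.

\begin{lemma}\label{Lem:Standard}
(i) There is a constant $L$ such that \eqref{eq:Lipschitz} holds for all $u\in\U_\alpha$.

(ii) Let $v$ be a solution in $V$ with load $g\geq\lambda'>0$. If $v(x)>0$ and $\overline{B_r(x)}\subset V$, then $v(y)\geq\lambda'r^2/(2d)$ for some $y\in\partial B_r(x)$.
\end{lemma}

\begin{proof}
(i) Let $x\in K_6\cap\Omega_u$ and $r=\min\{\dist(x,\Lambda_u),\rho/10\}$. We claim that $u\leq Cr^2$ on $B_r(x)$. If $r=\rho/10$ this follows from $u\leq M$. Otherwise $u$ has a zero $z\in\partial B_r(x)$. Since $u\geq0$ and $|\Delta u|\leq M$ on $B_{8r}(z)$, Harnack's inequality \cite[Theorems 8.17 and 8.18]{GT} gives $\sup_{B_{2r}(z)}u\leq C(u(z)+Mr^2)$, and the claim follows.

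On $B_r(x)$ we have $\Delta u=f$. The interior Schauder estimate \cite[Theorem 4.6]{GT} gives
\begin{align*}
|D^2u(x)|\leq C\Big(r^{-2}\sup_{B_r(x)}u+\|f\|_{C^\gamma(B_r(x))}\Big)\leq C.
\end{align*}
On $\Lambda_u$ we have $\nabla u=0$, and hence $D^2u=0$ almost everywhere. So $|D^2u|\leq C$ on $K_6$.

For $x\in K_7\cap K_5$ and $|h|\leq\rho$, Taylor's formula now gives $0\leq u(x)+\nabla u(x)\cdot h+C|h|^2$. Choosing $|h|=\rho\sqrt{u(x)/M}$ we find $|\nabla u|\leq C\sqrt u$ on $K_5$. These bounds imply \eqref{eq:Lipschitz} for points of $K_4$ at distance less than $\rho$. For other pairs it follows from the boundedness of $u$ and $\nabla u$.

(ii) The function $v-\lambda'|\cdot-x|^2/(2d)$ is subharmonic in $B_r(x)\cap\Omega_v$, positive at $x$ and non-positive on $\Lambda_v$. By the maximum principle it is positive somewhere on $\partial B_r(x)$.
\end{proof}

For Lipschitz loads the next estimate is due to Caffarelli \cite{Caffarelli81}, see also \cite{Caffarelli98,PSU}. We follow his idea of testing the differentiated equation with a bounded function of $\nabla u$, and add a dyadic decomposition of $f$ in order to cover $\alpha<1$.

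\begin{lemma}\label{Lem:Strip}
For all $u\in\U_\alpha$ and $r>0$ we have $|\{x\in K_1\cap\Omega_u:|\nabla u(x)|\leq r\}|\leq Cr$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(K_2)$ with $0\leq\eta\leq1$ and $\eta=1$ on $K_1$. Define
\begin{align*}
m(r)=\int_{\Omega_u\cap\{|\nabla u|\leq r\}}\eta,\qquad\Psi_r(y)=\sqrt{r^2+|y|^2},\qquad V_r=\eta\,(\nabla\Psi_r)(\nabla u)=\frac{\eta\nabla u}{\Psi_r(\nabla u)}.
\end{align*}
Let $r_0\in(0,1)$ and $A=\sup_{r\geq r_0}m(r)/r$, which is finite. We bound $A$ independently of $r_0$.

1. The vector field $V_r$ is Lipschitz, has compact support and vanishes on $\Lambda_u$. Hence $\Div V_r=0$ almost everywhere on $\Lambda_u$, and
\begin{align*}
\int f\Div V_r=\int\Delta u\,\Div V_r=\sum_{i,j}\int\partial_{ij}u\,\partial_j(V_r)_i.
\end{align*}
The second equality holds for smooth compactly supported fields, for which both sides equal $-\int\nabla u\cdot\nabla\Div V$. It extends to $V_r$ by approximation in $H^1$. By \eqref{eq:Lipschitz}, the terms in which the derivative falls on $\eta$ are bounded by a constant. The remaining terms equal
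\begin{align*}
\int\eta\,\mathrm{tr}\big(D^2u\,(D^2\Psi_r)(\nabla u)\,D^2u\big).
\end{align*}
We have $D^2\Psi_r\geq r^2\Psi_r^{-3}I$, and $r^2\Psi_r(y)^{-3}\geq1/(3r)$ for $|y|\leq r$. On $\Omega_u$ we have $\mathrm{tr}((D^2u)^2)\geq\lambda^2/d$. Therefore
\begin{align}\label{eq:Bochner}
\frac{\lambda^2}{3d}\,\frac{m(r)}r\leq C+\int f\Div V_r.
\end{align}

2. Let $r_0\leq r\leq t\leq1$. From $0\leq|y|/\Psi_r(y)-|y|/\Psi_t(y)\leq1-|y|^2/\Psi_t(y)^2$ and $\|D^2\Psi_t\|\leq1/\Psi_t$ we get
\begin{align*}
|V_r-V_t|\leq\frac{t^2\eta\one_{\Omega_u}}{\max\{t,|\nabla u|\}^2},\qquad
|\Div V_t|\leq|\nabla\eta|+\frac{C\eta\one_{\Omega_u}}{\max\{t,|\nabla u|\}}.
\end{align*}
We integrate using Fubini's theorem and $m(s)\leq\min\{As,|\Oo|\}$ for $s\geq t$. This gives
\begin{align}\label{eq:VBounds}
\begin{split}
\|V_r-V_t\|_{L^1}&\leq2t^2\int_t^\infty\frac{m(s)}{s^3}ds\leq2At,\\
\|\Div V_t\|_{L^1}&\leq C+C\int_t^\infty\frac{m(s)}{s^2}ds\leq C\big(1+A\log(1/t)\big).
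\end{split}
\end{align}

3. For $t\leq\rho$ let $f_t$ be the convolution of $f$ with a standard mollifier supported in $B_t(0)$, and put $k_t=f_{t/2}-f_t$. On $K_2$ we have $|k_t|\leq Ct^\gamma$ and $|\nabla k_t|\leq Ct^{\gamma-1}$. We claim that for $r\in[r_0,1]$
\begin{align}\label{eq:Dyadic}
\Big|\int k_t\Div V_r\Big|\leq Ct^\gamma\big(1+A\log(1/t)\big).
\end{align}
If $t<r$, this follows from the second bound in \eqref{eq:VBounds} applied to $V_r$. If $t\geq r$, it follows from both bounds after writing
\begin{align*}
\int k_t\Div V_r=\int k_t\Div V_t-\int\nabla k_t\cdot(V_r-V_t).
\end{align*}

Now let $t_0\leq\rho$. We have $f=f_{t_0}+\sum_{i\geq0}k_{2^{-i}t_0}$ uniformly on $K_2$, and $|\int f_{t_0}\Div V_r|=|\int\nabla f_{t_0}\cdot V_r|\leq C/t_0$. We sum \eqref{eq:Dyadic} over $t=2^{-i}t_0$, insert the result in \eqref{eq:Bochner}, and use $m(r)/r\leq|\Oo|$ for $r\geq1$. This gives
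\begin{align*}
A\leq C/t_0+CA\,t_0^\gamma\log(1/t_0),
\end{align*}
where $C$ depends on neither $r_0$ nor $t_0$. Choose $t_0$ so that $Ct_0^\gamma\log(1/t_0)\leq1/2$. Then $A\leq2C/t_0$, and letting $r_0\to0$ completes the proof.
\end{proof}

We can now prove the four propositions. We start with Proposition \ref{Prop:Load}, which is used in the proof of Proposition \ref{Prop:Layer}.

\begin{proof}[Proof of Proposition \ref{Prop:Load}]
(i) Let $x\in Q\cap\Omega_u$. By Lemma \ref{Lem:Standard}(ii) there is $y\in\partial B_{\kappa\ell}(x)\subset Q^{(\kappa)}$ with $\sqrt{u(y)}\geq\kappa\ell\sqrt{\lambda/(2d)}$. Let $Q'$ be the cube containing $y$. By \eqref{eq:Lipschitz} and \eqref{eq:kappa}, on $Q'$ we have
\begin{align*}
\sqrt u\geq\kappa\ell\sqrt{\lambda/(2d)}-L\sqrt d\,\ell\geq\ell\sqrt{dL^2+3}.
\end{align*}

(ii) If $u$ had a zero in $Q'$, then \eqref{eq:Lipschitz} would give $u\leq dL^2\ell^2$ on $Q'$, contrary to the assumption. So $Q'\subset\Omega_u$ and $\Delta u=f$ on $Q'$. Integrating by parts twice we get, for $j\geq1$,
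\begin{align*}
a_{j,Q'}(u)=\int f(x_{Q'}+\ell y)\,\p_j(y)b(y)\,dy.
\end{align*}
Thus $T_{Q'}u$ is the image of $f$ under a linear map that reproduces polynomials of degree at most $\lceil\alpha_1\rceil$. By \eqref{eq:PolyBound}, this map has norm at most $C$ from $L^\infty(Q')$ to $L^\infty(Q)$. The Taylor polynomial of $f$ at $x_Q$ of degree $\lceil\alpha\rceil-1$ approximates $f$ on $Q^{(\kappa)}$ with error at most $C\ell^\alpha$. Subtracting it from $f$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Layer}]
Let $Q\in\Ss_\ell(u)$ and choose $x\in Q^{(1)}$ with $0<u(x)\leq\ell^2$. Proposition \ref{Prop:Load}, applied to the cube containing $x$, gives a cube $Q'\subset\Omega_u$ with $\|Q-Q'\|\leq\kappa+1$. In particular $Q'\subset K_1$. By \eqref{eq:Lipschitz}, on $Q'$ we have $\sqrt u\leq C\ell$ and hence $|\nabla u|\leq2L\sqrt u\leq C\ell$. Each cube $Q'$ arises from at most $(2\kappa+3)^d$ cubes $Q$. Lemma \ref{Lem:Strip} therefore gives $\ell^d\,\#\Ss_\ell(u)\leq C\ell$.
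\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Local}]
We use a localised form of the classical $L^1$-contraction argument, see \cite[Chapter 5]{Rodrigues}. Let $w=v-u$. Almost everywhere, the function $\sgn(w)\Delta w$ equals $g$ on $\Lambda_u\cap\Omega_v$, equals $f$ on $\Omega_u\cap\Lambda_v$, and vanishes on $\Lambda_u\cap\Lambda_v$. On $\Omega_u\cap\Omega_v$ it is at least $-|g-f|$. Kato's inequality \cite{Kato} states that $\Delta|w|\geq\sgn(w)\Delta w$ in the sense of distributions whenever $w$ and $\Delta w$ are locally integrable. Hence, in the interior of $Q^{(3)}$,
\begin{align}\label{eq:Kato}
\Delta|w|\geq\frac\lambda2\one_{\Lambda_u\triangle\Lambda_v}-E_Q.
\end{align}
Test \eqref{eq:Kato} with a smooth function $\zeta$ supported in $Q^{(1)}$ such that $\one_Q\leq\zeta\leq1$ and $|\Delta\zeta|\leq C\ell^{-2}$. This gives the first estimate,
\begin{align*}
\frac\lambda2|(\Lambda_u\triangle\Lambda_v)\cap Q|\leq\int|w|\Delta\zeta+E_Q\int\zeta\leq C\ell^dE_Q.
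\end{align*}

Let $x\in Q^{(1)}$. By \eqref{eq:Kato} the continuous function $|w|+E_Q|\cdot-x|^2/(2d)$ is subharmonic. The mean value inequality on $B_\ell(x)\subset Q^{(2)}$ gives $|w(x)|\leq C_2\ell^2E_Q$ for a constant $C_2$. This is the second estimate.

Finally, choose $c_0$ so that $C_2c_0<\min\{1,\lambda/(4d)\}$, and suppose that $E_Q\leq c_0$ and $Q\notin\Ss_\ell(u)$. On the connected set $Q^{(1)}$ the function $u$ takes no value in $(0,\ell^2]$. So either $u>\ell^2$ on all of $Q^{(1)}$, or $u=0$ on all of $Q^{(1)}$. In the first case $v>0$ on $Q$. In the second case $v<\lambda\ell^2/(4d)$ on $Q^{(1)}$, and Lemma \ref{Lem:Standard}(ii) with $\lambda'=\lambda/2$ and $r=\ell$ shows that $v=0$ on $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Weighted}]
Write $\hat u=\hat u_\ell$. The first-order condition for \eqref{eq:Functional} is the variational inequality
\begin{align*}
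\int_D\nabla\hat u\cdot\nabla(v-\hat u)+\hat g\,(v-\hat u)\geq0\qquad\text{for all }v\in H_0^1(D),\ v\geq0.
\end{align*}
Here $\hat g$ is bounded. The Lewy--Stampacchia inequality \cite[Chapter 5]{Rodrigues} states that the solution of such an inequality satisfies $0\leq\hat g-\Delta\hat u\leq\hat g_+$. So $\Delta\hat u$ is bounded and $\hat u\in W^{2,q}_{loc}(D)$ for all $q<\infty$. On the open set $\{\hat u>0\}$ variations of both signs are allowed, and thus $\Delta\hat u=\hat g$. Almost everywhere on $\{\hat u=0\}$ we have $\Delta\hat u=0$ and hence $\hat g\geq0$. This proves the first claim.

For the second claim we use that a feedback term built from local averages makes the equation for the error coercive, as in the data assimilation scheme of \cite{AOT}. We combine this with an exponential weight in the manner of Agmon \cite{Agmon}.

Let $w=\hat u-u$. On $\{\hat u=0\}$ we have $w\leq0$ and $\hat g\geq0$, so $w\Delta\hat u\geq w\hat g$ almost everywhere in $D$. On $\Lambda_u$ we have $w\geq0$, so $w\hat f\geq w\hat f\one_{\Omega_u}$. Since $\hat g=\hat f+\ell^{-2}\Pi w-\ell^{-2}(\bar Y-\Pi u)$ and $\Delta u=f\one_{\Omega_u}$, these two facts give
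\begin{align}\label{eq:Pointwise}
-w\Delta w+\ell^{-2}w\,\Pi w\leq\xi w\qquad\text{almost everywhere in }D.
\end{align}

Put $\omega_0=e^{-\theta\rho/\ell}$ and $\psi=(\omega-\omega_0)_+$. The function $\psi$ is Lipschitz with support $\overline{B_\rho(x_0)}\subset D$. It satisfies $|\nabla\psi|\leq\theta\omega/\ell$ and $0\leq\omega-\psi\leq\omega_0$. Define
\begin{align*}
I=\int_D\omega\big(|\nabla w|^2+\ell^{-2}w^2\big),\qquad I_0=\int_D\big(|\nabla w|^2+\ell^{-2}w^2\big).
\end{align*}
We multiply \eqref{eq:Pointwise} by $\psi$, integrate by parts, and replace $\psi$ by $\omega$ on the left-hand side at a cost of at most $\omega_0I_0$. Using Young's inequality and $\theta\leq1/2$ we obtain
\begin{align}\label{eq:Energy}
\begin{split}
\int_D\omega\big(|\nabla w|^2+\ell^{-2}w\,\Pi w\big)&\leq\int_D\omega|\xi||w|+\frac\theta\ell\int_D\omega|w||\nabla w|+\omega_0I_0\\
&\leq2\ell^2\int_D\omega\xi^2+\frac38I+\omega_0I_0.
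\end{split}
\end{align}

On each cube the ratio of any two values of $\omega$ is at most $e^{1/2}$, and Poincar\'e's inequality reads $\int_Q(w-\Pi w)^2\leq\pi^{-2}\ell^2\int_Q|\nabla w|^2$. Hence $\int_D\omega(w-\Pi w)^2\leq\ell^2\int_D\omega|\nabla w|^2$. Since $w\,\Pi w\geq\frac12w^2-\frac12(w-\Pi w)^2$, the left-hand side of \eqref{eq:Energy} is at least $I/2$. We conclude that
\begin{align*}
\int_D\omega w^2\leq\ell^2I\leq16\ell^4\int_D\omega\xi^2+8\omega_0\ell^2I_0.
\end{align*}

It remains to bound $\ell^2I_0$. All norms below are in $L^2(D)$. From $\mathcal J(\hat u)\leq\mathcal J(0)$ and $\hat f\hat u\geq0$ we get $\ell\|\nabla\hat u\|\leq\|\bar Y\|$ and $\|\Pi\hat u\|\leq2\|\bar Y\|$. Poincar\'e's inequality then gives $\|\hat u\|\leq3\|\bar Y\|$. As $u$ and $\nabla u$ are bounded by a constant on $D$, we have $\ell^2I_0\leq C(1+\|\bar Y\|^2)$, which completes the proof.
\end{proof}

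\end{document}
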